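# Widom's operator on arbitrary sets, and a Lee–Yang theorem for totally nonnegative ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Novikov proved that the correlation kernel of a positive Schur measure, restricted to a half-line, has spectrum in $[0,1]$. We show that the subsets of $\mathbb Z_{\ge0}$ with this property are exactly the intervals. On an interval the nonzero eigenvalues are simple, we count them, and they interlace strictly when an endpoint is removed. On a union of $m$ intervals the spectrum lies in a region depending only on $m$. The main tool is a sharp zero-free theorem for all Schur processes and all totally nonnegative ensembles. It also gives Berry–Esseen and Bernstein inequalities, with absolute constants, for every linear statistic of bounded variation.

## 1. Introduction

Let
$$
\phi_\pm(z)=e^{\gamma^\pm z^{\pm1}}\prod_{i\ge1}\frac{1+\beta_i^\pm z^{\pm1}}{1-\alpha_i^\pm z^{\pm1}},
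$$
where the parameters are nonnegative and summable. Put $\alpha^\pm=\max_i\alpha_i^\pm$ and $\beta^\pm=\max_i\beta_i^\pm$. Call the symbol *admissible* if
$$\alpha^+\alpha^-<1\quad\text{and}\quad\beta^+\beta^-<1 .$$
This is exactly the condition under which the associated Schur measure exists.

Choose $\beta^-<r<1/\beta^+$ and $\alpha^-<r'<1/\alpha^+$. Write $(\psi)_n=\frac1{2\pi i}\oint\psi(z)z^{-n-1}dz$, integrating over the circle with diameter $[-r,r']$. Widom's matrix is
$$
T_{xy}=\sum_{k\ge1}\Big(\frac{\phi_-}{\phi_+}\Big)_{x+k}\Big(\frac{\phi_+}{\phi_-}\Big)_{-y-k},\qquad x,y\ge0 .
$$
For $S\subset\mathbb Z_{\ge0}$, let $T_S$ be its restriction to $\ell^2(S)$ with weight $r^{2x}$. This is a trace class operator (Lemma 5). When all $\alpha_i^\pm,\beta_i^\pm$ are less than $1$, one can take $r=r'=1$, which gives ordinary Fourier coefficients and ordinary $\ell^2$.

### Known results

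Widom [W] conjectured that $T_{[n,\infty)}$ has spectrum in $[0,1]$ when
$$
\phi_+=\prod_i(1+r_iz),\qquad \phi_-=\prod_j(1-s_j/z)^{-1}\tag{1}
$$
with finitely many nonnegative $r_i,s_j$. All these symbols are admissible. Special cases appear in [BDR, W].

The best result I know is that of Borodin and Novikov [BN, Theorem 4]: *if all $\alpha_i^\pm,\beta_i^\pm$ are less than $1$, then the spectrum of $T_{[n,\infty)}$ lies in $[0,1]$.*

Related real-rootedness theorems hold for the flux in dimer models on an annulus or torus [ST, KOS]. General central limit theorems for determinantal processes are known for Hermitian kernels [CL, So], for $J$-Hermitian kernels [LQW], and for biorthogonal ensembles with suitable recurrence relations [BD].

### New results

Intervals may be finite or infinite. Let $\#\alpha^\pm$ and $\#\beta^\pm$ denote the numbers of nonzero parameters of each kind.

**Theorem 1.** *Let $S\subset\mathbb Z_{\ge0}$ be nonempty. In (a)–(c), the symbol is any admissible one.*

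*(a) If $S$ is an interval with least element $a$, the nonzero eigenvalues of $T_S$ lie in $(0,1)$ and are algebraically simple. Their number is $\min(|S|,d_+,d_-)$, where $d_\pm=\infty$ if $\gamma^\pm>0$, and otherwise*
$$d_\pm=\max(\#\beta^\pm,\ \#\alpha^\pm-a).$$

*(b) Let $c$ be an endpoint of the interval $S$ with $T_{cc}\neq0$. The nonzero eigenvalues $\kappa_j$ of $T_S$ and $\kappa_j'$ of $T_{S\setminus\{c\}}$ interlace strictly:*
$$\kappa_1>\kappa_1'>\kappa_2>\kappa_2'>\cdots .$$

*(c) If $S$ is a union of $m$ intervals, every nonzero eigenvalue $\kappa$ of $T_S$ satisfies $\kappa\ne1$ and*
$$\Big|\arg\frac{\kappa}{1-\kappa}\Big|\le\pi-\frac\pi m .$$

*(d) If $S$ is not an interval, then $T_S$ has a nonreal eigenvalue for some symbol of the form (1).*

For $m=2$, the region in (c) is the disc with diameter $[0,1]$.

The next theorem covers two classes of processes. A matrix or kernel is *totally nonnegative* (TN) if all its minors, with rows and columns in increasing order, are nonnegative.

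A **TN ensemble** consists of points $x^t_1<\dots<x^t_k$ in Borel sets $\Omega_t\subset\mathbb R$, for $1\le t\le\tau$. Their joint density with respect to $\sigma$-finite measures $\mu_t$ on $\Omega_t$ is proportional to
$$
p(x)=\det[A_j(x^1_i)]\;\prod_{t=1}^{\tau-1}\det[M_t(x^t_i,x^{t+1}_j)]\;\det[B_j(x^\tau_i)].\tag{2}
$$
Here the kernels $M_t$ are TN, the functions $A_j,B_j$ are real, and the two outer determinants are nonnegative on increasing tuples. Examples include nonintersecting Brownian bridges with arbitrary endpoints, Hermitian matrix models with an external source, and Muttalib–Borodin ensembles. For real Borel functions $f=(f_1,\dots,f_\tau)$, put $Y_f=\sum_{t,i}f_t(x_i^t)$.

A **Schur process** [OR] is a probability measure on sequences of partitions with weights proportional to
$$
s_{\lambda^1}(\rho_0)\prod_{t=1}^{\tau-1}W_t\cdot s_{\lambda^\tau}(\rho_\tau).
$$
For each $t$, the factor $W_t$ is either $s_{\lambda^{t+1}/\lambda^t}(\rho_t)$ or $s_{\lambda^t/\lambda^{t+1}}(\rho_t)$. All specializations are Schur-nonnegative. Here we put
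$$Y_f=\sum_{t}\sum_{i\ge1}\big(f_t(\lambda^t_i-i)-f_t(-i)\big).$$

In both cases, define the *cyclic variation* by $V(f)=\sum_tV(f_t)$, where
$$
V(f_t)=\sup_{y_1<\dots<y_p}\ \sum_{i=1}^p|f_t(y_{i+1})-f_t(y_i)|,\qquad y_{p+1}:=y_1 .
$$
The indicator of a union of $m$ intervals has cyclic variation at most $2m$.

**Theorem 2.** *In every TN ensemble and every Schur process,*
$$\mathbb E\exp(Y_g+iY_f)\ne0$$
*for all bounded real $g$ and all real $f$ with $V(f)<2\pi$.*

**Corollary 3.** *There is an absolute constant $C$ with the following property. In every TN ensemble and every Schur process, if $V=V(f)<\infty$ and $\sigma^2=\operatorname{Var}Y_f>0$, then*
$$
\sup_{s\in\mathbb R}\Big|\mathbb P\Big(\frac{Y_f-\mathbb EY_f}{\sigma}\le s\Big)-\mathbb P(\mathcal N(0,1)\le s)\Big|\le\frac{CV}{\sigma},
$$
$$
\mathbb P(|Y_f-\mathbb EY_f|\ge s)\le2\exp\Big(-\frac{s^2}{2\sigma^2+2Vs/3}\Big)\qquad(s>0).
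$$

Thus a central limit theorem holds whenever $\sigma/V\to\infty$. No symmetry or asymptotic information about the correlation kernel is needed.

**Sharpness.** By Theorem 2, the generating function of the number of particles of one level in $m$ intervals has no zeros in $|\arg z|<\pi/m$. For TN ensembles this is sharp for every $m$. Take $\tau=1$, $k=m$, counting measure on $\{1,\dots,2m\}$, and
$$A_j=1_{\{2j-1,2j\}},\qquad B_1=1_{\{1\}}+(-1)^{m-1}1_{\{2m\}},\qquad B_j=1_{\{2j-2,2j-1\}}\quad(j\ge2).$$
The particles occupy either all odd sites or all even sites, with equal probabilities. The number on even sites has generating function $(1+z^m)/2$.

The constant $2\pi$ is sharp for Schur measures too, by Theorem 1(a) and (5) below. I do not claim that the angle in Theorem 1(c) is optimal for Schur measures when $m\ge2$.

## 2. Facts about Schur measures

We use standard identities for symmetric functions [M] and standard facts about Fredholm determinants and exterior powers [Si].

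Let $s^\pm_\lambda$ be the values of the Schur functions under the specializations
$$
\sum_{n\ge0}h_n^\pm z^n=e^{\gamma^\pm z}\prod_i\frac{1+\alpha_i^\pm z}{1-\beta_i^\pm z}.
$$
Our partitions are therefore the transposes of those in [BN]. By the Edrei–Thoma theorem (see [BN, Theorem 2]), these are exactly the Schur-nonnegative specializations, and the matrices $[h^\pm_{x-y}]$ are TN.

The Schur measure is $\mathbb P(\lambda)\propto s^+_\lambda s^-_\lambda$. Write $X=X(\lambda)=\{\lambda_i-i:i\ge1\}$ and $N_S=|X\cap S|$. We need three known facts.

**(F1) Cauchy identity.** The series $\sum_\lambda q^{|\lambda|}s_\lambda^+s_\lambda^-$ equals
$$\prod_{i,j}(1-q\alpha_i^+\alpha_j^-)^{-1}(1-q\beta_i^+\beta_j^-)^{-1}$$
times an entire function that is positive for $q>0$. So it converges at $q=1$ exactly in the admissible case, and then it also converges for some $q>1$. Each partition in a Schur process is distributed according to a Schur measure [OR].

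**(F2) Hook theorem** [BR]. If $\gamma^\pm>0$, or if $\#\alpha^\pm+\#\beta^\pm=\infty$, then every $s^\pm_\lambda$ is positive. Otherwise $s_\lambda^\pm>0$ if and only if $\lambda_{\#\beta^\pm+1}\le\#\alpha^\pm$. In particular, each set $\{\lambda:s^\pm_\lambda>0\}$ is closed under taking subdiagrams and unions of two diagrams.

**(F3) Okounkov's formula** ([O]; see also [BN, Theorems 1 and 3]). If all $\alpha_i^\pm,\beta_i^\pm$ are less than $1$, then $\mathbb P(I\subset X)=\det T_I$ for every finite $I\subset\mathbb Z_{\ge0}$.

## 3. Proof of Theorem 2

Fix bounded $g$, and $f$ with $V(f)<\infty$. We prove that $\mathbb E\exp(Y_g+\zeta Y_f)$ has no zeros in the strip
$$\Sigma=\{\zeta:\ |\operatorname{Im}\zeta|\,V(f)<2\pi\}.$$
Theorem 2 is the case $\zeta=i$.

The idea is to measure how far the entries of a complex vector turn around the origin. As in the Crofton-type argument of Fáry and Milnor [Mi], this angle is an average of numbers of sign changes. Those numbers are controlled by the classical theory of total positivity [GK, P].

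**Proposition 4.** *Let $n\ge k\ge1$. Let $A,B$ be real $n\times k$ matrices with nonnegative maximal minors, and let $M_1,\dots,M_{\tau-1}$ be TN matrices of size $n\times n$. Put $D_t=\operatorname{diag}(e^{g_t(x)+\zeta f_t(x)})_{x=1}^n$. Then*
$$\Phi(\zeta)=\det(A^\top D_1M_1D_2\cdots M_{\tau-1}D_\tau B)$$
*either vanishes identically or has no zeros in $\Sigma$.*

*Proof.* First assume that the maximal minors of $A$ and $B$ are positive and that the $M_t$ are invertible. For a real vector $v\ne0$, let $\operatorname{var}(v)$ be its number of sign changes after deleting zeros. We use three classical facts.

(i) $\operatorname{var}(M_tv)\le\operatorname{var}(v)$. This is Schoenberg's variation diminishing theorem [P, Chapter 3].

(ii) If $v$ is in the range of $B$, then $\operatorname{var}(v)\le k-1$. Otherwise, choose $k+1$ rows on which $v$ alternates strictly, and expand the corresponding minor of $[v\,|\,B]$ along its first column. All terms have the same strict sign, although the minor vanishes.

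(iii) If $A^\top v=0$, then $\operatorname{var}(v)\ge k$. Otherwise, split $\{1,\dots,n\}$ into $k$ nonempty consecutive blocks on each of which $v$ has constant weak sign. For each block, add the rows of $A$ in it with weights $|v_x|$; if $v$ vanishes on the block, take any one of its rows instead. The resulting $k$ vectors have positive determinant by multilinearity. But $A^\top v=0$ is a nontrivial linear relation among them.

Now let $0\neq v\in\mathbb C^n$. List its nonzero entries in order as $y_1,\dots,y_p$, and put $y_{p+1}=(-1)^{k-1}y_1$. Define
$$\Theta(v)=\sum_{i=1}^p\angle(y_i,y_{i+1}),$$
where $\angle\in[0,\pi]$ is the unsigned angle.

The set of $\varphi\in[0,\pi)$ for which $\operatorname{Re}(e^{i\varphi}y)$ and $\operatorname{Re}(e^{i\varphi}y')$ have opposite signs has measure $\angle(y,y')$. Hence
$$
\Theta(v)=\int_0^\pi\nu\big(\operatorname{Re}(e^{i\varphi}v)\big)\,d\varphi,\tag{3}
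$$
where $\nu(w)$ is the least integer that is at least $\operatorname{var}(w)$ and is congruent to $k-1$ modulo $2$. Indeed, the appended entry adds zero or one sign change and forces this parity.

Formula (3) and fact (i) give the first inequality below. The triangle inequality for angles gives the second:
$$
\Theta(M_tv)\le\Theta(v),\qquad \Theta(D_tv)\le\Theta(v)+|\operatorname{Im}\zeta|\,V(f_t).\tag{4}
$$

Suppose $\Phi(\zeta)=0$. Then there is $v\ne0$ in the complex range of $B$ such that the nonzero vector $u=D_1M_1\cdots D_\tau v$ satisfies $A^\top u=0$. By (3) and (ii), $\Theta(v)\le(k-1)\pi$. By (3), (iii) and the parity of $\nu$, we have $\Theta(u)\ge(k+1)\pi$. Therefore (4) gives
$$2\pi\le\Theta(u)-\Theta(v)\le|\operatorname{Im}\zeta|\,V(f),$$
so $\zeta\notin\Sigma$.

In general, if $\Phi\not\equiv0$, then $A$ and $B$ have rank $k$. By Whitney's density theorem [P, Chapter 2], every TN matrix is a limit of matrices whose minors are all positive. Approximate each $M_t$ in this way. Also approximate the identity by such matrices $G$, and replace $A,B$ by $GA,GB$. These have positive maximal minors by Cauchy–Binet. Hurwitz's theorem completes the proof. ∎

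**TN ensembles.** After absorbing positive densities into the kernels and functions, we may assume that each $\mu_t$ is a probability measure. The expression (2) is symmetric in the points of each level and vanishes when two of them coincide.

Sample $n$ points from each $\mu_t$, all independently, and sort each sample. Evaluating $A_j,B_j,M_t$ at these points gives matrices as in Proposition 4. Restricting $f$ to the samples does not increase $V(f)$. Let $\Phi_n$ be the resulting determinant divided by $\binom nk^\tau$. By Cauchy–Binet, $\Phi_n(\zeta)$ is the average of $p\,e^{Y_g+\zeta Y_f}$ over all choices of $k$ sample points on each level.

Such an average of an integrable function converges in $L^1$ to its mean. For a bounded function its variance is $O(1/n)$, and the general case follows by truncation. Here the mean is
$$\Phi_\infty(\zeta)=\mathrm{const}\cdot\mathbb E\,e^{Y_g+\zeta Y_f},$$
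with a positive constant.

Since $Y_f$ and $Y_g$ are bounded, the expectations of $|\Phi_n(\zeta)|$ are locally bounded in $\zeta$, uniformly in $n$. By dominated convergence, a subsequence of $\Phi_n$ converges almost surely to $\Phi_\infty$ in $L^1_{\rm loc}(\mathbb C)$. For entire functions this implies locally uniform convergence. As $\Phi_\infty(0)>0$, Hurwitz's theorem shows that $\Phi_\infty$ has no zeros in $\Sigma$.

**Schur processes.** Condition all the partitions to lie in a $k\times k$ box. The Jacobi–Trudi formula
$$s_{\lambda/\mu}=\det[h_{(\lambda_i-i)-(\mu_j-j)}]_{i,j=1}^k$$
shows that the first $k$ particles of each level form a TN ensemble on $\{-k,\dots,k-1\}$. The two definitions of $Y_f$ differ by a constant.

The sets $X(\lambda)$ and $X(\varnothing)$ differ in at most $2\sqrt{|\lambda|}$ points. Thus
$$|Y_f|\le2\sum_t\|f_t\|_\infty\sqrt{|\lambda^t|},$$
and likewise for $g$. By (F1) and Hölder's inequality, $Y_f$ and $Y_g$ have all exponential moments. So the conditioned expectations converge locally uniformly in $\zeta$ as $k\to\infty$, and Hurwitz's theorem applies again. ∎

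## 4. Location and number of the eigenvalues

Fix $r_1,r_2$ with $\beta^-<r_1<r<r_2<1/\beta^+$.

**Lemma 5.** *For every admissible symbol and every $S\subset\mathbb Z_{\ge0}$, the operator $T_S$ is trace class, and*
$$
F_S(z):=\mathbb E\,z^{N_S}=\det(1+(z-1)T_S)=\prod_j\big(1+(z-1)\kappa_j\big).\tag{5}
$$
*The product runs over the nonzero eigenvalues, with algebraic multiplicity.*

*Proof.* The singularities of $\phi_-/\phi_+$ lie among $0$, $\alpha_i^-$ and $-1/\beta_i^+$. We may therefore compute its coefficients on a circle with diameter $[-r_2,R]$, with $R$ large. On this circle $|z|\ge r_2$.

The singularities of $\phi_+/\phi_-$ lie among $0$, $-\beta_i^-$ and $1/\alpha_i^+$. For this function use a circle with diameter $[-r_1,\varepsilon]$, with $\varepsilon>0$ small. On this circle $|z|\le r_1$.

It follows that $T_{xy}=O(r_2^{-x}r_1^y)$. Thus $\sum_{x,y} r^{x-y}|T_{xy}|<\infty$, and $T_S$ is trace class.

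Multiply all parameters by $q\in(0,1]$. The same two circles can be used, and the bounds hold locally uniformly for nearby complex $q$. So $T_{xy}$ is analytic in $q$ along $(0,1]$. By (F1), so is $\mathbb P(I\subset X)$. The identity (F3) holds for small $q$, and hence for $q=1$. Multiply it by $(z-1)^{|I|}$ and sum over finite $I\subset S$ to obtain (5). ∎

**Proof of Theorem 1(c).** The empty partition has positive probability, so $F_S(0)>0$ and $1$ is not an eigenvalue. Since $V(1_S)\le2m$, Theorem 2 shows that every zero of $F_S$ satisfies $|\arg z|\ge\pi/m$. A nonzero eigenvalue $\kappa$ corresponds to the zero $z=1-1/\kappa$, and $\kappa/(1-\kappa)=-1/z$. ∎

Now let $S$ be an interval with least element $a$. The case $m=1$ places its nonzero eigenvalues in $(0,1)$. By (5), their number $d$ is the supremum of the values taken by $N_S$ with positive probability.

If $N_S=j\ge1$, then $j\le|S|$ and $\lambda$ contains the rectangle $(a+j)^j$, which has $j$ rows of length $a+j$. Conversely, for $j\le|S|$ this rectangle has
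$$X\cap S=O_j:=\{a,\dots,a+j-1\}.$$
By (F2), it has positive probability exactly when $j\le\min(d_+,d_-)$. Hence $d=\min(|S|,d_+,d_-)$.

## 5. Simplicity and strict interlacing

These strict statements do not follow by taking limits. We use a TN matrix associated with $T_S$, as Borodin and Novikov do for half-lines. We then apply the Gantmacher–Krein method of exterior powers, allowing for vanishing minors. Throughout this section, $S$ is an interval with least element $a$.

### 5.1 A totally nonnegative matrix

For finite $I,J\subset S$ of equal size, put
$$R(I,J)=\sum s^+_\lambda s^-_\mu,$$
where the sum runs over the pairs of partitions satisfying
$$X(\lambda)\cap S=I,\qquad X(\mu)\cap S=J,\qquad X(\lambda)\setminus S=X(\mu)\setminus S.$$
Thus $R(I,I)$ is proportional to $\mathbb P(X\cap S=I)$, and $R_0:=R(\varnothing,\varnothing)\ge1$. Define
$$E_{xy}=r^{x-y}R(\{x\},\{y\})/R_0,\qquad x,y\in S .$$

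**Lemma 6.** *The matrix $E$ has summable entries, and its minors are*
$$\det E_{I,J}=r^{\sum I-\sum J}\,R(I,J)/R_0.\tag{6}$$

*Proof.* Take a pair $(\lambda,\mu)$ contributing to $R(\{x\},\{y\})$. Moving the unique particle in $S$ to $a$ turns both partitions into the same partition $\eta$, which determines the pair. Pieri's rule gives $s_\lambda^+\le h^+_{x-a}s^+_\eta$ and $s_\mu^-\le h^-_{y-a}s^-_\eta$. Hence
$$R(\{x\},\{y\})\le h^+_{x-a}h^-_{y-a}R(\{a\},\{a\})=O(r_2^{-x}r_1^y).$$
This proves summability.

For (6), let $R_k(I,J)$ be the same sum restricted to partitions in a $k\times k$ box, with $k$ large. Put $A=[h^+_{x-y}]$ and $B=[h^-_{x-y}]$, with rows $-k\le x<k$ and columns $-k\le y<0$. Subscripts will select rows. Let $S^c$ be the set of rows outside $S$, and let $G=B_{S^c}^\top A_{S^c}$. By Cauchy–Binet, $\det G=R_k(\varnothing,\varnothing)\ge1$. Consider the identity
$$\det(G+tB_J^\top A_I)=\det G\cdot\det(1+tA_IG^{-1}B_J^\top).$$

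Because $S$ is an interval, $I$ occupies the same positions in the ordered set $S^c\cup I$ as $J$ does in $S^c\cup J$. Cauchy–Binet therefore shows, with no extra signs, that the coefficient of $t^{|I|}$ on the left is
$$\sum_{K\subset S^c,\ |K|=k-|I|}\det A_{K\cup I}\,\det B_{K\cup J}=R_k(I,J).$$
Comparing with the right side, $R_k(I,J)/R_k(\varnothing,\varnothing)$ is the $(I,J)$ minor of $AG^{-1}B^\top$. The case $|I|=1$ identifies the entries of this matrix. Now let $k\to\infty$ and use monotone convergence. ∎

By (6), for every bounded complex function $w$ on $S$,
$$
\mathbb E\prod_{x\in X\cap S}w_x=F_S(0)\det(1+\operatorname{diag}(w)E).\tag{7}
$$
Comparing with (5), the nonzero eigenvalues of $E$ are $\epsilon_j=\kappa_j/(1-\kappa_j)>0$, with the same algebraic multiplicities. List them in nonincreasing order.

### 5.2 Simplicity

We use Jentzsch's theorem [Sch, §V.6] in the following form. *Suppose a compact operator on $\ell^2$ has a nonnegative matrix whose square has all entries positive. Then it has an algebraically simple positive eigenvalue exceeding the moduli of all other eigenvalues. The corresponding spectral projection has all entries positive.*

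Fix an integer $j$ with $1\le j\le d$. The operator $H=\Lambda^jE$ is trace class. Its entries $H(I,J)=\det E_{I,J}$ are nonnegative, and $H(O_j,O_j)>0$. Packing the particles in $S$ to the left shrinks a partition. So (F2) gives
$$
H(I,J)>0\quad\Longrightarrow\quad H(I,O_j)>0\ \text{ and }\ H(O_j,J)>0.\tag{8}
$$

Split the indices into three classes: those with zero column, those with nonzero row and nonzero column, and the rest. In this order,
$$H=\begin{pmatrix}0&*&*\\0&H_0&*\\0&0&0\end{pmatrix}.$$
The middle class contains $O_j$. By (8), all entries of $H_0^2$ are positive. Jentzsch's theorem therefore shows that the largest eigenvalue $\epsilon_1\cdots\epsilon_j$ of $H$ is algebraically simple and strictly dominant.

The nonzero eigenvalues of $H$, with multiplicity, are the products $\epsilon_{i_1}\cdots\epsilon_{i_j}$ with $i_1<\dots<i_j$. It follows that $\epsilon_j>\epsilon_{j+1}$ whenever $j<d$. This completes the proof of Theorem 1(a). ∎

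### 5.3 Proof of Theorem 1(b)

Put $S'=S\setminus\{c\}$. By (5) for the set $\{c\}$, we have $T_{cc}=\mathbb P(c\in X)$, so this probability is positive.

**Step 1: the eigenvectors of $E$ do not vanish at $c$.** Choose real right and left eigenvectors $u_j,u_j^*$ for $\epsilon_j$, with $\langle u_i^*,u_j\rangle=\delta_{ij}$. Put
$$U_j=u_1\wedge\dots\wedge u_j,\qquad U_j^*=u_1^*\wedge\dots\wedge u_j^*,\qquad U_0^*=1.$$
The leading spectral projection of $H=\Lambda^jE$ has entries $U_j(I)U_j^*(J)$. It equals $\lim_n(H/\epsilon_1\cdots\epsilon_j)^n$, so it is nonnegative. Its middle block is strictly positive by Jentzsch's theorem. Hence each of $U_j,U_j^*$ has constant weak sign, and neither vanishes at an index $I$ with $R(I,I)>0$.

Let $e_c$ be the basis vector at $c$. Biorthogonality gives
$$
u_j(c)=\langle U_{j-1}^*\wedge e_c,\,U_j\rangle=\pm\sum_{I\subset S',\ |I|=j-1}U_{j-1}^*(I)\,U_j(I\cup\{c\}).
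$$
The sign does not depend on $I$, because $c$ is an endpoint. There is therefore no cancellation. To prove $u_j(c)\neq0$, it suffices to find one $I$ such that both $I$ and $I\cup\{c\}$ occur as $X\cap S$ with positive probability. Recall that $(a+j)^j$ has positive probability.

* If $c=a$, take $I=\{a+1,\dots,a+j-1\}$. Use the partitions $(a+j)^{j-1}$ and $(a+j)^j$.
* If $c=\max S$, take $I=O_{j-1}$. For $I$, use $(a+j-1)^{j-1}$. For $I\cup\{c\}$, use the union of $(a+j)^j$ and the single row $(c+1)$. This row has positive probability, since every $\lambda$ with $c\in X(\lambda)$ contains it.

In both cases (F2) gives the required positivity. So $u_j(c)\ne0$, and the same argument gives $u_j^*(c)\neq0$.

**Step 2: $F_S$ and $F_{S'}$ have no common zero.** By (7) and the formula for a rank-one perturbation of a determinant,
$$\frac{F_{S'}(z)}{F_S(z)}=1+(1-z)\big[E(1+zE)^{-1}\big]_{cc}.$$
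At $z=-1/\epsilon_j$, the matrix entry has principal part $\epsilon_ju_j(c)u_j^*(c)/(1+z\epsilon_j)$. This is nonzero by Step 1, so the quotient has a pole. The zero of $F_S$ there is simple, and therefore $F_{S'}(-1/\epsilon_j)\ne0$.

**Step 3: the zeros alternate.** Let $\operatorname{Im}z>0$ and $t\in\mathbb R$, and put $w=tz+1-t$. Then
$$tF_S(z)+(1-t)F_{S'}(z)=\mathbb E\big[z^{N_{S'}}w^{N_{\{c\}}}\big].$$
The points $1,w,z$ lie on a line that misses the origin. So their arguments $0,\theta_w,\theta_z$ can be chosen in an open interval of length $\pi$. The phase function, equal to $\theta_z$ on $S'$, to $\theta_w$ at $c$ and to $0$ elsewhere, has cyclic variation at most
$$|\theta_w|+|\theta_w-\theta_z|+|\theta_z|<2\pi.$$
By Theorem 2, the expectation is nonzero.

Thus $Q=F_S/F_{S'}$, which is holomorphic in the upper half-plane, omits $\mathbb R\setminus\{1\}$ there. It is nonconstant, since $Q'(1)=T_{cc}>0$. By the open mapping theorem it omits all of $\mathbb R$. The sign of $Q'(1)$ then shows that $Q$ maps the upper half-plane into itself.

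A real meromorphic function with this property is strictly increasing on each real interval free of poles. Hence its zeros and poles alternate. Since $Q(0)>0$, one meets a zero first when moving left from the origin. By Step 2, its zeros are exactly those of $F_S$ and its poles are exactly the zeros of $F_{S'}$. The increasing map $z\mapsto\kappa=1/(1-z)$ gives the asserted interlacing. ∎

## 6. Proof of Theorem 1(d)

Take $L>1$ and
$$\phi_+=(1+z)(1+L^2z),\qquad\phi_-=\prod_j(1-b_j/z)^{-1},$$
with finitely many $b_j>0$. Put $a_1=1$, $a_2=L^2$ and $\sum_n h_nz^n=\prod_j(1+b_jz)$.

Only partitions with at most two rows occur. In terms of $\ell_j=\lambda_j-j+2$, their weights are proportional to
$$\det[a_i^{\ell_j}]_{i,j=1}^2\cdot(h_{\ell_1-1}h_{\ell_2}-h_{\ell_1}h_{\ell_2-1}).$$
For $i=1,2$, let $\xi_i$ be the random integer with $\mathbb P(\xi_i=\ell-2)\propto a_i^\ell h_\ell$. Then $\xi_i+2$ is a sum of independent Bernoulli variables with parameters $a_ib_j/(1+a_ib_j)$. Set
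$$P_i=\mathbb P(\xi_i\in S),\qquad Q_i=\mathbb P(\xi_i+1\in S),\qquad\delta_i=Q_i-P_i.$$
Cauchy–Binet gives
$$(L^2-1)F_S(1+t)=L^2(1+tP_1)(1+tQ_2)-(1+tQ_1)(1+tP_2).$$
By (5), every nonzero root of
$$L^2(\kappa-P_1)(\kappa-Q_2)=(\kappa-Q_1)(\kappa-P_2)$$
is an eigenvalue of $T_S$. When $P_1=Q_2$, the discriminant of this quadratic equation is
$$(\delta_1-\delta_2)^2-4(L^2-1)\delta_1\delta_2.\tag{9}$$
We will arrange that $P_1=Q_2$ and that $\delta_1\delta_2$ has a positive limit as $L\to\infty$.

Let $x=\min S$. Since $S$ is not an interval, there is $y\in S$ with $y\ge x+2$ and $y-1\notin S$. For $u,v\in(0,1)$, choose the $b_j$ as follows:

* $x$ copies of $L$;
* two copies of $u/(1-u)$;
* $y-x-2$ copies of $1/L$;
* one copy of $v/((1-v)L^2)$.

As $L\to\infty$,
$$\xi_1\to x-2+\mathrm{Binomial}(2,u),\qquad \xi_2\to y-2+\mathrm{Bernoulli}(v)$$
in total variation, locally uniformly in $v$. In particular, $P_1\to u^2$ and $Q_2\to v$. By the intermediate value theorem, for large $L$ we can choose $v=v_L\to u^2$ so that $P_1=Q_2$ exactly. Then
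$$\delta_1\to2u(1-u)-u^2\,1_{\{x+1\notin S\}},\qquad \delta_2\to u^2-(1-u^2)\,1_{\{y-2\in S\}}.$$
Choose $u$ from the following table.

| Case | $u$ | $\lim\delta_1$ | $\lim\delta_2$ |
|---|---|---|---|
| $y-2\notin S$ | $1/2$ | $1/4$ or $1/2$ | $1/4$ |
| $y-2\in S$, $x+1\in S$ | $3/4$ | $3/8$ | $1/8$ |
| $y-2\in S$, $x+1\notin S$ | $7/10$ | $-7/100$ | $-1/50$ |

In every case (9) is negative for large $L$. So $T_S$ has a pair of nonreal eigenvalues. ∎

## 7. Proof of Corollary 3

We use a result of Eremenko and Fryntov [EF, Theorem 2 and Lemma 1], which extends work of Michelen and Sahasrabudhe [MS]. *Let $Y$ be a bounded real random variable with variance $\sigma^2>0$, and suppose $\mathbb Ee^{\zeta Y}\ne0$ for $|\operatorname{Im}\zeta|<\delta$. Then:*

1. *the Kolmogorov distance between $(Y-\mathbb EY)/\sigma$ and $\mathcal N(0,1)$ is at most $C_0/(\delta\sigma)$, where $C_0$ is an absolute constant;*
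2. *for each real $x$, the function $y\mapsto|\mathbb Ee^{(x+iy)Y}|$ is nonincreasing on $[0,\delta/2]$.*

In a TN ensemble, $Y=Y_f-\mathbb EY_f$ is bounded, and Section 3 gives $\delta=2\pi/V$. The first inequality of the corollary follows from statement 1.

For the second, let $\psi(\zeta)=\log\mathbb Ee^{\zeta Y}$ on $\Sigma$, with $\psi(0)=0$. Statement 2 says that $\operatorname{Im}\psi'(\zeta)\ge0$ for $0<\operatorname{Im}\zeta<\pi/V$. Therefore
$$G(w)=\psi'(V^{-1}\log w)$$
is holomorphic off $(-\infty,0]$, is real on $(0,\infty)$, and has nonnegative imaginary part in the upper half-plane. Its Nevanlinna representation gives
$$G'(w)=b+\int_{[0,\infty)}\frac{d\omega(s)}{(w+s)^2},$$
with $b\ge0$ and a positive measure $\omega$. So $G'$ is nonincreasing on $(0,\infty)$. For $t\ge0$ we obtain
$$\psi''(t)=Ve^{Vt}G'(e^{Vt})\le Ve^{Vt}G'(1)=\sigma^2e^{Vt}.$$
Integrating twice gives, for $0\le t<3/V$,
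$$\psi(t)\le\frac{\sigma^2}{V^2}(e^{Vt}-1-Vt)\le\frac{\sigma^2t^2}{2(1-Vt/3)}.$$
Markov's inequality with $t=s/(\sigma^2+Vs/3)$ bounds the upper tail. Replacing $f$ by $-f$ bounds the lower tail.

For a Schur process, apply both inequalities to the conditioned processes of Section 3 and let $k\to\infty$. The laws of $Y_f$ converge in total variation, and their means and variances converge. ∎
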